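# Exact data informativity for continuous-time systems without signal-to-noise or nondegeneracy assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wakaiki characterized, by linear matrix inequalities (LMIs), when continuous-time data with process noise, measurement noise and input disturbances are informative for quadratic stabilization, $H_2$ control and $H_\infty$ control. His theorems assume a signal-to-noise condition, a nondegenerate noise bound and full state measurements. We remove all three restrictions and also allow partially known system matrices. The proof rests on a matrix S-lemma valid for every solvable quadratic matrix inequality (QMI). In general this lemma needs two multipliers. We show that they can be merged by changing the Lyapunov matrix while keeping the gain. We also prove that if the signal-to-noise condition fails strictly, no smooth controller of any finite order stabilizes all consistent systems.

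## 1. Setting and previous results

For a symmetric matrix $M$, write $M[v]=v^\top Mv$, and write $M[\chi,\eta]$ when $v$ is the stacked vector $(\chi,\eta)$. The Moore–Penrose inverse of $X$ is $X^+$. For $N\in\mathbb S^{j+\ell}$ with blocks $N_{11}\in\mathbb S^j$, $N_{12}$ and $N_{22}\in\mathbb S^\ell$, put

$$
N\langle E\rangle=\begin{bmatrix}I\\E\end{bmatrix}^{\top}N\begin{bmatrix}I\\E\end{bmatrix},\qquad
\mathcal Z(N)=\{E\in\mathbb R^{\ell\times j}:N\langle E\rangle\succeq0\}.
$$

### The problem

A *signal* is a finite tuple $f=(f_i)$ of vector-valued $L^2$ functions on intervals $[0,\tau_i]$. Following [1–3], its synthesis operator is $\mathsf S_f\phi=\sum_i\int\phi_if_i$. It acts on $\bigoplus_iH_0^\nu[0,\tau_i]$, with squared norm $\sum_i\|\phi_i^{(\nu)}\|_{L^2}^2$. We take $\nu=1$ except for input-output data. The Gramian $\operatorname{Gr}(f)=\mathsf S_f\mathsf S_f^*$ satisfies

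$$
\operatorname{Gr}(Xf)=X\operatorname{Gr}(f)X^\top,\qquad \operatorname{Gr}(f)=0\ \Rightarrow\ f=0\text{ a.e.}\tag{1}
$$

for constant matrices $X$. Integration by parts allows Gramians of derivatives to be computed without differentiating the data [2, 3].

Given state-input data $x_i\in H^1$ and $u_i\in L^2$, of dimensions $n$ and $m$, put $z=(x',-x,-u)$. Fix a noise bound $\Theta\succeq0$. A system $[A\ B]$ is *consistent* if

$$
[I\ A\ B](z-w)=0\quad\text{for some signal }w\text{ with }\operatorname{Gr}(w)\preceq\Theta .
$$

Set $\mathcal N=\Theta-\operatorname{Gr}(z)$.

Fix performance matrices $C,D,J,\Omega$ and $\gamma>0$. The feedthrough $J$ is called $E$ in [1]. Put $A_K=A+BK$, $C_K=C+DK$ and $B_\Omega=[I\ A\ B]\Omega$. The objectives of [1] are

$$
A_K\Phi+\Phi A_K^\top\prec0,\tag{St}
$$

$$
A_K\Phi+\Phi A_K^\top+B_\Omega B_\Omega^\top\prec0,\qquad \operatorname{tr}(C_K\Phi C_K^\top)<\gamma^2,\tag{H2}
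$$

$$
\begin{bmatrix}A_K\Phi+\Phi A_K^\top+B_\Omega B_\Omega^\top&\Phi C_K^\top+B_\Omega J^\top\\ C_K\Phi+JB_\Omega^\top&JJ^\top-\gamma^2I\end{bmatrix}\prec0.\tag{H∞}
$$

A set of systems *admits the gain $K$* for an objective if a single $\Phi\succ0$ satisfies that objective for every system in the set. The data are *informative* if the consistent set admits some gain.

### Previous results

Wakaiki [1, Theorems 3.4–3.6] characterizes informativity by LMIs under three assumptions:

- **(a)** a consistent system exists;
- **(b)** $\mathcal N_{22}\prec0$ (the signal-to-noise condition);
- **(c)** $\Theta_{11}-\Theta_{12}\Theta_{22}^+\Theta_{12}^\top\succ0$.

His QMI description of the consistent set [1, Theorem 2.2] also assumes (c). For input-output data, [2] gives an exact stabilization condition with process noise only. The extension to input-output data with measurement noise is left open in [1, 2]. Bosso et al. [8] give a sufficient condition for that problem using filters. Structural prior knowledge is combined with data through robust-control relaxations in [9].

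Call $N$ *ellipsoidal* if $\mathcal Z(N)\neq\emptyset$, $N_{22}\preceq0$ and $\ker N_{22}\subseteq\ker N_{12}$. For ellipsoidal $N$ and $M_{22}\preceq0$, van Waarde, Camlibel, Eising and Trentelman [5, Corollary 4.13] prove

$$
M\langle E\rangle\succ0\ \ \forall E\in\mathcal Z(N)
\iff \exists\,\alpha\ge0,\ \beta>0:\ M-\alpha N\succeq\operatorname{diag}(\beta I,0).\tag{2}
$$

Non-strict versions are known when some $N\langle E\rangle\succ0$ [6, Theorem 9], and when $N$ is ellipsoidal with a positive eigenvalue [5, Theorem 4.7].

In discrete time, Kaminaga and Sasahara [4] removed the signal-to-noise assumption of [7] by extending (2) to non-ellipsoidal $N$. There the matrix $M$ encoding the Lyapunov inequality is itself ellipsoidal. In continuous time it is not, since $M_{22}=0$ and $M_{12}\ne0$. Example 2 below shows that (2) can then be false.

## 2. New results

A *QMI family* is a nonempty set of systems $[A\ B]$ of the form

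$$
\Sigma=\{S_0+\Gamma E^\top F:\ E\in\mathcal Z(N)\},
$$

where $\Gamma\in\mathbb R^{n\times j}$ is injective and $j\geq1$. The matrices $S_0\in\mathbb R^{n\times(n+m)}$, $F\in\mathbb R^{\ell\times(n+m)}$ and $N\in\mathbb S^{j+\ell}$ are otherwise arbitrary. Put

$$
R=\begin{bmatrix}I_n&0\\S_0^\top&F^\top\end{bmatrix}.
$$

We consider three situations.

**(I) State-input data.** The set of interest is the consistent set of Section 1.

**(II) Partially known systems.** It is the consistent set intersected with a known affine space $\{S_0+\Gamma E^\top F:E\in\mathbb R^{\ell\times j}\}$, with $\Gamma$ injective. This covers known rows, known columns and known $B$.

**(III) Input-output data with measurement noise.** As in [2], the plant has $j$ outputs and the form

$$
y^{(\nu)}=E^\top x,\qquad x=(u,y,u',y',\dots,u^{(\nu-1)},y^{(\nu-1)}).
$$

The data satisfy $y_i\in H^\nu$ and $u_i\in H^{\nu-1}$. Put $z=(y^{(\nu)},-x)$ and $\mathcal N=\Theta-\operatorname{Gr}(z)$. Call $E$ consistent if $[I\ E^\top](z-w)=0$ for some $w$ with $\operatorname{Gr}(w)\preceq\Theta$. This is the noise class of [1] applied to the model of [2], where only $\Theta=\operatorname{diag}(\Theta_{11},0)$ is treated.

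Regard $x$ as the state and $u^{(\nu)}$ as the input. The law $u^{(\nu)}=Kx$ is a strictly proper dynamic controller from $y$ to $u$, so it can be implemented without derivatives.

**Proposition 1.** *For all data and every $\Theta\succeq0$, each of the sets in (I)–(III), if nonempty, is an explicitly computable QMI family. In (I) and (III), $N=\mathcal N$.*

To state the main theorem, let $Y=\begin{bmatrix}\Phi\\L\end{bmatrix}$ and define symmetric matrices $M=M(\Phi,L)$ and $\hat N$ by

$$
\begin{aligned}
M[\zeta,\xi,\eta]={}&\gamma^2|\zeta|^2-\Big|J^\top\zeta+\Omega^\top R\tbinom{\xi}{\eta}\Big|^2
-2(Y\xi)^\top\big([C\ D]^\top\zeta+S_0^\top\xi+F^\top\eta\big),\\
\hat N[\zeta,\xi,\eta]={}&N[\Gamma^\top\xi,\eta].
\end{aligned}\tag{3}
$$

Here $\xi\in\mathbb R^n$, $\eta\in\mathbb R^\ell$, and $\zeta$ has the dimension of the performance output. For (H2), delete $\zeta$. For (St), delete $\zeta$ and set $\Omega=0$. Let $d$ be the dimension of $\chi=(\zeta,\xi)$. The matrix $M$ is affine in $(\Phi,L)$.

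**Theorem 2 (main theorem).** *For each of the three objectives, a QMI family admits the gain $K$ if and only if $K=L\Phi^{-1}$ for some $\Phi\succ0$, $L$, $\alpha\ge0$ and $\beta>0$ satisfying*

$$
M(\Phi,L)-\alpha\hat N\succeq\operatorname{diag}(\beta I_d,0)\tag{4}
$$

*and, in the case (H2), for some symmetric $\Psi$,*

$$
\begin{bmatrix}\Psi&C\Phi+DL\\(C\Phi+DL)^\top&\Phi\end{bmatrix}\succ0,\qquad\operatorname{tr}\Psi<\gamma^2.\tag{5}
$$

*Thus in (I)–(III), informativity is equivalent to LMI feasibility under assumption (a) alone.*

For example, in (I) the data are informative for quadratic stabilization if and only if

$$
\begin{bmatrix}-\beta I&-\Phi&-L^\top\\-\Phi&0&0\\-L&0&0\end{bmatrix}+\operatorname{Gr}(z)-\Theta\succeq0
\quad\text{for some }\Phi\succ0,\ L,\ \beta>0.\tag{6}
$$

Indeed, $\Phi\neq0$ forces $\alpha>0$ in (4), and we may scale to $\alpha=1$. Under (b), a Schur complement turns (6) into the strict LMI of [1]. When (b) fails, the LMIs of [1] are always infeasible, although the data may be informative (Example 1).

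The main tool is the following result. Its standard form is the case $\Lambda=I$.

**Theorem 3 (matrix S-lemma for arbitrary solvable QMIs).** *Let $N\in\mathbb S^{j+\ell}$ satisfy $\mathcal Z(N)\ne\emptyset$. Let $\Lambda\in\mathbb R^{d\times j}$ be injective and $M\in\mathbb S^{d+\ell}$. Put*

$$
\hat N[\chi,\eta]=N[\Lambda^\top\chi,\eta],\qquad\mathcal U=\ker N_{22},\qquad\mathcal K=(\Lambda N_{12}\mathcal U)^\perp .
$$

*Call $N$ parabolic if $N_{22}\preceq0$ and $N_{12}\mathcal U\ne\{0\}$.*

**(i)** *Suppose $N$ has a positive eigenvalue. Then $M\langle E\Lambda^\top\rangle\succeq0$ for all $E\in\mathcal Z(N)$ if and only if $M\succeq\alpha\hat N$ for some $\alpha\ge0$.*

*For the remaining parts, suppose instead that $M_{22}\preceq0$, and consider the property*

$$
M\langle E\Lambda^\top\rangle\succ0\quad\text{for all }E\in\mathcal Z(N).\tag{P}
$$

**(ii)** *If $N$ is not parabolic, (P) holds if and only if $M-\alpha\hat N\succeq\operatorname{diag}(\beta I_d,0)$ for some $\alpha\ge0$ and $\beta>0$.*

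**(iii)** *If $N$ is parabolic, (P) holds if and only if there are $\alpha_1,\alpha_2\ge0$ such that*

$$
H:=M-\alpha_1\hat N\succeq0,\qquad\ker H\subseteq\mathcal K\times\mathbb R^\ell,\tag{7}
$$

$$
(M-\alpha_2\hat N)[v]>0\quad\text{for all }v\in(\mathcal K\times\mathbb R^\ell)\setminus(\{0\}\times\mathcal U).\tag{8}
$$

The last result involves no common Lyapunov function.

**Theorem 4 (the signal-to-noise threshold).** *In (I), suppose a consistent system exists and $\mathcal N_{22}$ has a positive eigenvalue. Take any finite-dimensional controller*

$$
x_c'=f(x_c,x),\qquad u=h(x_c,x),
$$

*with $f,h$ of class $C^1$ and vanishing at the origin. Then the closed-loop origin is unstable for some consistent system. The same holds in (III) for controllers driven by $y$, with the plant realized in observer form.*

**Scope.** As in [1], Theorem 2 concerns common quadratic Lyapunov functions, and the components of $w$ are treated as independent unknowns. If they are further constrained, for example to be derivatives of one another, the conditions remain sufficient. We do not claim necessity for such smaller classes.

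**A sign in [1].** The $H_\infty$ LMI printed in [1, Theorem 3.6] gives the off-diagonal terms $\Phi C_K^\top$ and $\Omega J^\top$ opposite signs. It therefore tests the feedthrough $-J$. Formula (3) has the correct sign. The two agree, up to congruence, when $\Omega J^\top=0$.

## 3. Proof of Proposition 1

The following is an explicit form of Douglas' factorization argument [11]. Arguments of this type are also used in [1, 4].

**Lemma 5.** *Let $z$ be a signal, $T$ a matrix and $\Theta\succeq0$. There is a signal $w$ with $Tw=Tz$ and $\operatorname{Gr}(w)\preceq\Theta$ if and only if $T(\Theta-\operatorname{Gr}(z))T^\top\succeq0$.*

*Proof.* Necessity follows from (1). Conversely, put $f=Tz$ and $S=T\Theta T^\top$, so that $\operatorname{Gr}(f)\preceq S$. Then $\operatorname{Gr}((I-SS^+)f)=0$, and hence $f=SS^+f$.

Let $w=\Theta T^\top S^+f$. Then $Tw=f$. With $X=T\Theta^{1/2}$,

$$
\operatorname{Gr}(w)\preceq\Theta T^\top S^+T\Theta=\Theta^{1/2}X^\top(XX^\top)^+X\,\Theta^{1/2}\preceq\Theta,
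$$

because $X^\top(XX^\top)^+X$ is an orthogonal projection. ∎

**Case (I).** Apply Lemma 5 with $T=[I\ A\ B]$. Take $S_0=0$, $\Gamma=I$, $F=I$ and $N=\mathcal N$.

**Case (III).** Lemma 5 with $T=[I\ E^\top]$ shows that the consistent parameters form $\mathcal Z(\mathcal N)$. We have $x'=Ax+Bu^{(\nu)}$ with $[A\ B]=S_0+\Gamma E^\top[I\ 0]$. Here $\Gamma$ embeds $\mathbb R^j$ as the last block of $x$. The matrix $S_0$ encodes the remaining rows, which are chains of integrators.

**Case (II).** For $[A\ B]=S_0+\Gamma E^\top F$,

$$
[I\ A\ B]^\top\xi=R\binom{\xi}{E\Gamma^\top\xi}.\tag{9}
$$

Choose linear coordinates $(\sigma,\mu)$ for $\xi$ with $\mu=\Gamma^\top\xi$. This is possible because $\Gamma^\top$ is onto. In these coordinates write

$$
(R^\top\mathcal NR)[\xi,\eta]=Q_0[\sigma]+2\sigma^\top Q_1\tbinom\mu\eta+Q_2[\mu,\eta].
$$

By Lemma 5 and (9), consistency means that this form is nonnegative whenever $\eta=E\mu$. Put $[V_1\ V_2]=(I-Q_0Q_0^+)Q_1$, where $V_1$ has $j$ columns, and put $Q=Q_2-Q_1^\top Q_0^+Q_1$. By the generalized Schur complement criterion [12], consistency is equivalent to

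$$
Q_0\succeq0,\qquad V_1+V_2E=0,\qquad Q\langle E\rangle\succeq0 .
$$

Since the set is nonempty, the first condition holds and the linear equation is solvable. Its solutions are $E=E_0+PE'$, where $E_0=-V_2^+V_1$, $P=I-V_2^+V_2$ and $E'$ is arbitrary. So the set is the QMI family with data

$$
S_0+\Gamma E_0^\top F,\qquad\Gamma,\qquad PF,\qquad
\begin{bmatrix}I&0\\E_0&P\end{bmatrix}^\top Q\begin{bmatrix}I&0\\E_0&P\end{bmatrix}.\qquad∎
$$

## 4. Proof of Theorem 3

We use two classical facts about quadratic forms on a finite-dimensional space; see [10].

- **(S1)** If $N$ has a positive eigenvalue and $M[v]\ge0$ whenever $N[v]\ge0$, then $M\succeq\alpha N$ for some $\alpha\ge0$.
- **(S2)** If $M[v]>0$ whenever $v\ne0$ and $N[v]\ge0$, then $M\succ\alpha N$ for some $\alpha\ge0$.

Fact (S1) is Yakubovich's S-lemma. For $N\preceq0$, (S2) is Finsler's lemma. Otherwise it follows by compactness from (S1) applied to $M-\varepsilon I$.

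### Normalization

Fix $E_0\in\mathcal Z(N)$. Replace $N[\mu,\eta]$ by $N[\mu,\eta+E_0\mu]$, and $M[\chi,\eta]$ by $M[\chi,\eta+E_0\Lambda^\top\chi]$. This translates $\mathcal Z(N)$ by $-E_0$ and replaces $N_{11}$ by $N\langle E_0\rangle$.

The substitution preserves $M_{22}$, $N_{22}$ and $N_{12}|_{\mathcal U}$. It also preserves the form $|\chi|^2$ and the subspaces $\mathcal K\times\mathbb R^\ell$ and $\{0\}\times\mathcal U$. Hence we may assume that $0\in\mathcal Z(N)$, that is, $N_{11}\succeq0$.

### A rank-one identity

For $(\mu,\eta)\in\mathbb R^j\times\mathbb R^\ell$, put

$$
c=N_{11}\mu+N_{12}\eta,\qquad\rho=N_{22}[\eta]-N_{11}[\mu].
$$

For every real $t$,

$$
N\langle t\eta c^\top\rangle=(I-t\mu c^\top)^\top N_{11}(I-t\mu c^\top)+(2t+\rho t^2)\,cc^\top.\tag{10}
$$

To check this, expand the left side as

$$
N_{11}+t(N_{12}\eta c^\top+c\eta^\top N_{12}^\top)+t^2N_{22}[\eta]\,cc^\top
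$$

and substitute $N_{12}\eta=c-N_{11}\mu$. Direct expansion also gives

$$
N[\mu,\eta]=2c^\top\mu+\rho.\tag{11}
$$

Call $(\mu,\eta)$ *attainable* if $\eta=E\mu$ for some $E\in\mathcal Z(N)$.

**Lemma 6.** *Let $N_{11}\succeq0$.*

1. *If $N[\mu,\eta]\ge0$ and $c^\top\mu\ne0$, then $(\mu,\eta)$ is attainable.*
2. *If $N$ has a positive eigenvalue, the attainable vectors are dense in $\{v:N[v]\ge0\}$.*

*Proof.* For part 1, take $t=1/(c^\top\mu)$ and $E=t\eta c^\top$, so that $E\mu=\eta$. By (11), $2t+\rho t^2=t^2N[\mu,\eta]\ge0$. Thus (10) gives $E\in\mathcal Z(N)$.

For part 2, choose $v_+$ with $N[v_+]>0$. If $N[v]\ge0$ and $s\neq0$, at least one of the numbers $N[v\pm sv_+]$ is positive. It therefore suffices to prove density in the open set $\{v:N[v]>0\}$.

If the polynomial $c^\top\mu$ in $(\mu,\eta)$ is not identically zero, it is nonzero on a dense set, and part 1 applies. If it is identically zero, then $N_{11}=0$ and $N_{12}=0$. In that case $E=\eta\mu^\top/|\mu|^2$ attains every $(\mu,\eta)$ with $\mu\ne0$ and $N[\mu,\eta]\ge0$. ∎

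### Sufficiency

Let $E\in\mathcal Z(N)$, $\chi\ne0$ and $v=(\chi,E\Lambda^\top\chi)$. Then $\hat N[v]\ge0$ and $M[v]=\chi^\top M\langle E\Lambda^\top\rangle\chi$. This proves sufficiency in (i) and (ii). In (iii), $M[v]>0$ follows from (7) if $\chi\notin\mathcal K$, and from (8) if $\chi\in\mathcal K$.

### Necessity in (i)

Suppose $\hat N[\chi,\eta]\ge0$, and put $\mu=\Lambda^\top\chi$. By Lemma 6 there are attainable vectors $(\mu_k,\eta_k)\to(\mu,\eta)$. The vectors $\chi_k=\chi+(\Lambda^+)^\top(\mu_k-\mu)$ satisfy $\Lambda^\top\chi_k=\mu_k$. Hence $M[\chi_k,\eta_k]\ge0$, and in the limit $M[\chi,\eta]\ge0$. Since $\Lambda^\top$ is onto, $\hat N$ has a positive eigenvalue, and (S1) applies.

### Necessity in (ii) and (iii)

Assume (P) and $M_{22}\preceq0$. Taking $E=0$ gives $M_{11}\succ0$.

**Step 1: the case where $N_{22}$ has a positive eigenvalue.** By (i), $M\succeq\alpha\hat N$ for some $\alpha\ge0$. Then $0\succeq M_{22}\succeq\alpha N_{22}$ forces $\alpha=0$. So $M\succeq0$, which gives $M_{22}=0$ and $M_{12}=0$. Thus (ii) holds with $\alpha=0$.

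From now on assume $N_{22}\preceq0$.

**Step 2: there is $\alpha_1\ge0$ such that $H=M-\alpha_1\hat N$ satisfies**

$$
H\tbinom0g=0\quad\text{for all }g\in\mathcal U.\tag{12}
$$

If $N$ has a positive eigenvalue, use (i) to choose $\alpha_1$ with $H\succeq0$. Then $H[0,g]=M_{22}[g]\le0$ gives (12).

If $N\preceq0$, then $N\binom0g=0$. So $tg\mu^\top\in\mathcal Z(N)$ for all $t$ and $\mu$. Whenever $\Lambda^\top\chi\ne0$, property (P) shows that the concave polynomial $t\mapsto M[\chi,tg]$ is positive on $\mathbb R$. It is therefore constant. Such vectors $\chi$ are dense, so $M_{12}g=0$ and $M_{22}g=0$. Hence (12) holds with $\alpha_1=0$.

**Step 3: if $\chi\ne0$ and $\hat N[\chi,\eta]\ge0$, then $M[\chi,\eta]>0$.** Put $\mu=\Lambda^\top\chi$. By (11),

$$
2c^\top\mu=N[\mu,\eta]+N_{11}[\mu]+(-N_{22})[\eta],
$$

a sum of three nonnegative terms. If the sum is positive, $(\mu,\eta)$ is attainable by Lemma 6, and (P) gives the claim. Otherwise $\hat N[\chi,\eta]=\hat N[\chi,0]=0$ and $\eta\in\mathcal U$. Then (12) gives

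$$
M[\chi,\eta]=H[\chi,\eta]=H[\chi,0]=M_{11}[\chi]>0 .
$$

**Step 4: the second multiplier.** Let $(\chi,\eta)\in\mathcal K\times\mathcal U^\perp$ be nonzero with $\hat N[\chi,\eta]\ge0$. Since $N_{22}$ is negative definite on $\mathcal U^\perp$, we have $\chi\ne0$. By Step 3 and (S2), there is $\alpha_2\ge0$ such that $M-\alpha_2\hat N$ is positive definite on $\mathcal K\times\mathcal U^\perp$.

For all $(\chi,\eta)$ and all $g\in\mathcal U$,

$$
\hat N[\chi,\eta+g]=\hat N[\chi,\eta]+2\chi^\top\Lambda N_{12}g.\tag{13}
$$

By (12) and (13), the forms $\hat N$ and $M$ on $\mathcal K\times\mathbb R^\ell$ are invariant under translation by $\{0\}\times\mathcal U$. This proves (8). If $N$ is not parabolic, then $\mathcal K=\mathbb R^d$, and we obtain (ii) with $\alpha=\alpha_2$.

**Step 5: the parabolic case.** By (13), $\hat N$ takes positive values, and so does $N$. Step 2 therefore gave $H\succeq0$. Suppose $(\chi,\eta)\in\ker H$ with $\chi\notin\mathcal K$. By (13), some $g\in\mathcal U$ satisfies $\hat N[\chi,\eta+g]=0$. Then $M[\chi,\eta+g]=H[\chi,\eta+g]=0$, contradicting Step 3. This proves (7). ∎

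## 5. Proof of Theorem 2

We do not use the normalization of Section 4 here. Let $L=K\Phi$, and define the injective matrix $\Lambda$ by $\Lambda^\top(\zeta,\xi)=\Gamma^\top\xi$.

Substitute $\eta=E\Gamma^\top\xi$ in (3) and use (9). The result is

$$
\gamma^2|\zeta|^2-|J^\top\zeta+B_\Omega^\top\xi|^2-2\zeta^\top C_K\Phi\xi-2\xi^\top A_K\Phi\xi .
$$

This is the negative of the quadratic form in (H∞). With the stated deletions, it is the negative of the form in (H2) or (St). So the matrix inequality of the objective holds on all of $\Sigma$ exactly when (P) holds.

By a Schur complement, solvability of (5) in $\Psi$ is equivalent to $\operatorname{tr}(C_K\Phi C_K^\top)<\gamma^2$. Since (4) implies (P), sufficiency follows.

For necessity, let $(\Phi,K)$ satisfy the objective on $\Sigma$. We have

$$
M_{22}[\eta]=-\big|\Omega^\top R\tbinom0\eta\big|^2\le0,
$$

so Theorem 3 applies. If $N$ is not parabolic, part (ii) gives (4).

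Suppose $N$ is parabolic, and take $\alpha_1,\alpha_2,H$ from part (iii). If $\alpha_1=0$, then $M\succeq0$, so $M=\operatorname{diag}(M_{11},0)$. Property (P) gives $M_{11}\succ0$, and (4) holds with $\alpha=0$. It remains to treat $\alpha_1>0$.

**A perturbation of the Lyapunov matrix.** Let the columns of $G$ be a basis of $\Gamma N_{12}\mathcal U\subseteq\mathbb R^n$. Then $\mathcal K=\{(\zeta,\xi):G^\top\xi=0\}$. Put

$$
\Delta=G(G^\top\Phi^{-1}G)^{-1}G^\top,\qquad\Phi_s=\Phi+s\Delta .
$$

Note that $\Delta\Phi^{-1}G=G$. By (3), $M(\Phi_s,K\Phi_s)=M+sM'$, where

$$
M'[\zeta,\xi,\eta]=-2\xi^\top\Delta\,[I\ K^\top]\big([C\ D]^\top\zeta+S_0^\top\xi+F^\top\eta\big).
$$

Since $G^\top\xi=0$ implies $\Delta\xi=0$,

$$
M'[v]=0\quad\text{for }v\in\mathcal K\times\mathbb R^\ell.\tag{14}
$$

Let $g\in\mathcal U$. From $0\le H[0,g]=-|\Omega^\top R\binom0g|^2$ we get $\Omega^\top R\binom0g=0$ and $H\binom0g=0$. The $\xi$-component of the latter equation reads

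$$
-\Phi[I\ K^\top]F^\top g=\alpha_1\Gamma N_{12}g .
$$

The right side lies in the range of $G$. Multiplying by $\Delta\Phi^{-1}$ therefore gives

$$
-\Delta[I\ K^\top]F^\top g=\alpha_1\Gamma N_{12}g .
$$

The $\zeta$- and $\eta$-components of both $M'\binom0g$ and $\hat N\binom0g$ are zero. Hence

$$
(M'-\alpha_1\hat N)\tbinom0g=0\quad\text{for }g\in\mathcal U.\tag{15}
$$

**Merging the multipliers.** Put $s_*=\alpha_2/\alpha_1-1$ and

$$
H_*=H+s_*(M'-\alpha_1\hat N)=M+s_*M'-\alpha_2\hat N .
$$

The matrix $H$ annihilates $\{0\}\times\mathcal U$, and by (15) so does $H_*$.

Let $\mathcal V=\mathbb R^d\times\mathcal U^\perp$, and suppose $0\ne v\in\mathcal V$ satisfies $H[v]\le0$. By (7), $v\in\ker H\subseteq\mathcal K\times\mathbb R^\ell$. Then (14) and (8) give $H_*[v]>0$.

Apply (S2) to $H_*$ and $-H$ on $\mathcal V$. It shows that $H_*+\lambda H$ is positive definite on $\mathcal V$ for some $\lambda\ge0$, and hence for all larger $\lambda$. So for all small $\varepsilon>0$ the matrix

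$$
(1-\varepsilon)H+\varepsilon H_*=M(\Phi_{\varepsilon s_*},K\Phi_{\varepsilon s_*})-\big((1-\varepsilon)\alpha_1+\varepsilon\alpha_2\big)\hat N
$$

is positive definite on $\mathcal V$ and annihilates $\{0\}\times\mathcal U$. It therefore dominates $\operatorname{diag}(\beta I_d,0)$ for some $\beta>0$.

For small $\varepsilon$, the matrix $\Phi_{\varepsilon s_*}$ is positive definite and the strict trace inequality in (H2) persists. This gives (4), and (5) where required, with the original gain $K$. ∎

## 6. Proof of Theorem 4

**Lemma 7.** *Suppose $\mathcal Z(N)\ne\emptyset$ and $N_{22}$ has a positive eigenvalue. For every injective $W\in\mathbb R^{\ell\times j}$, the function $\operatorname{tr}(E^\top W)$ is unbounded above on $\mathcal Z(N)$.*

*Proof.* By the normalization and Lemma 6, some attainable vector $v$ has $N[v]>0$. So some $E_0\in\mathcal Z(N)$ satisfies $N\langle E_0\rangle\ne0$. Normalize at this $E_0$, which changes the trace only by a constant. Now $N_{11}\succeq0$ and $N_{11}\ne0$, so $WN_{11}\ne0$.

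It follows that the polynomial

$$
\eta^\top Wc=\eta^\top WN_{11}\mu+\eta^\top WN_{12}\eta
$$

is not identically zero. The set $\{(\mu,\eta):\rho>0\}$ is open and nonempty, so it contains a point with $\eta^\top Wc\ne0$. By (10), $E_t=t\eta c^\top$ belongs to $\mathcal Z(N)$ for all sufficiently large $|t|$, of either sign. Finally, $\operatorname{tr}(E_t^\top W)=t\,\eta^\top Wc$. ∎

Let $A_c$ be the derivative of $f$ with respect to $x_c$ at the origin. Let $D_c$ be the derivative of $h$ with respect to the measured variable at the origin.

In (I), $E^\top=[A\ B]$. The closed-loop Jacobian has trace

$$
\operatorname{tr}(A+BD_c)+\operatorname{tr}A_c=\operatorname{tr}(E^\top W)+\operatorname{tr}A_c,\qquad W=\begin{bmatrix}I\\D_c\end{bmatrix}.
$$

In (III), write $E^\top=[B_0\ A_0\ \cdots\ B_{\nu-1}\ A_{\nu-1}]$. The observer form is

$$
y=q_1,\qquad q_k'=A_{\nu-k}q_1+B_{\nu-k}u+q_{k+1}\quad(1\le k\le\nu),\qquad q_{\nu+1}=0 .
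$$

The closed-loop Jacobian has trace $\operatorname{tr}(A_{\nu-1}+B_{\nu-1}D_c)+\operatorname{tr}A_c$. This has the same form as before, with $W=[0\ \cdots\ 0\ D_c^\top\ I]^\top$.

In both cases $W$ is injective. By Lemma 7 the trace is positive for some consistent system. The Jacobian then has an eigenvalue with positive real part, and the origin is unstable by Lyapunov's indirect method. ∎

## 7. Examples and sharpness

Every symmetric $\mathcal N$ occurs in (I), even with $\Theta\succ0$. To see this, take one trajectory whose state components are $\kappa t^{2k}$ for $k=1,\dots,n$ and whose input components are $\kappa t^{2n+k}$ for $k=1,\dots,m$. The components of $z$ are linearly independent, so $\operatorname{Gr}(z)\succ0$. For large $\kappa$, the matrix $\Theta=\mathcal N+\operatorname{Gr}(z)$ is positive definite.

**Example 1 (informative data that violate (b)).** Let $n=m=1$ and $\mathcal N[\xi,a,b]=-2\xi(\xi+a-2b)$. The consistent set is the half-plane $A-2B\le-1$, which contains the unstable system $(1,1)$. Since $\mathcal N_{22}=0$, the LMIs of [1] are infeasible. But (6) holds with $\Phi=1$, $L=-2$ and $\beta=2$.

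**Example 2 (the one-multiplier lemma (2) fails).** Let $n=2$, $m=1$ and

$$
\mathcal N[\xi,a,b]=-2\xi_1a_1-2\xi_1^2-(a_2+\xi_2)^2-b^2 .
$$

The system $A=-I$, $B=0$ is consistent. For (St) with $K=0$ and $\Phi=\operatorname{diag}(1,2)$, the form $M$ is $-2\xi_1a_1-4\xi_2a_2$. As quadratic forms,

$$
M-\mathcal N=2\xi_1^2+(a_2-\xi_2)^2+b^2,\qquad
(M-2\mathcal N)\big|_{\xi_1=0}=2(\xi_2^2+a_2^2+b^2).
$$

By Theorem 3(iii), $\Phi$ is a common strict Lyapunov matrix.

However, the term $\xi_1a_1$ shows that $M-\alpha\mathcal N\succeq0$ forces $\alpha=1$. The form $M-\mathcal N$ vanishes at $\xi=a=(0,1)$, $b=0$, so no $\beta>0$ works. Thus the second multiplier in Theorem 3 is needed, and the proof of Theorem 2 cannot in general keep $\Phi$ fixed.

**Example 3 (prior knowledge below the threshold).** Let $n=m=1$, $x=e^{-t}$, $u=-2x$ and $\Theta=\tfrac1{10}\operatorname{Gr}(x)I_3$. The data Gramian has rank one, so $\mathcal N_{22}$ has a positive eigenvalue. By Theorem 4, no smooth controller stabilizes all consistent systems.

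If $B=1$ is known, consistency becomes $10(A-1)^2\le2+A^2$. This implies $A<2$, so $K=-2$ works. Both conclusions persist under small perturbations of the data and of $\Theta$. Hence (II) covers an open set of informative instances that violate (b).

**Example 4 (the hypotheses of Theorem 3 are needed).** Without a positive eigenvalue, part (i) fails for $N[\mu,\eta]=-\eta^2$ and $M[\mu,\eta]=2\mu\eta$.

Without $M_{22}\preceq0$, part (ii) fails for

$$
N[\mu,\eta]=\mu_1^2-\mu_2^2+\eta^2,\qquad M[\mu,\eta]=(\mu_1-\mu_2)^2+\eta^2 .
$$

Here $\mathcal Z(N)=\{[e_1\ e_2]:e_2^2\ge1+e_1^2\}$. On this set $e_1+e_2\ne0$, so (P) holds. But both forms vanish at $(1,1,0)$, so no pair $\alpha,\beta$ exists.
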